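\documentclass[oneside]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb}
\usepackage{geometry}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{conjecture}[lemma]{Conjecture}

\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\dodecagon}{\draw (12,5.774)--(11,7.506)--(1,13.279)--(-1,13.279)--(-11,7.506)--(-12,5.774)--(-12,-5.774)--(-11,-7.506)--(-1,-13.279)--(1,-13.279)--(11,-7.506)--(12,-5.774)--cycle;}

\title{Piercing Colorful Intersecting Translates by Means of a Dodecagon}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\F_1$ and $\F_2$ be finite families of translates of a planar convex body $K$, and suppose that each member of $\F_1$ meets each member of $\F_2$. Gomez-Navarro and Roldán-Pensado showed that $3$ points pierce one of the two families, provided that $K$ has constant width or lies within Banach-Mazur distance $1.1178$ of the disk. This settles a conjecture of Dol'nikov for these bodies. We give a short, self-contained proof, which also raises the constant to $9/8$. Both kinds of body contain one fixed dodecagon, and the piercing points come from linear inequalities between widths in three fixed directions.
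\end{abstract}

\maketitle

\section{Introduction}

This paper concerns families of translates of a convex body in which sets of different colors always meet. A \emph{convex body} is a compact convex set with non-empty interior. A family is \emph{pierced} by $n$ points if each of its members contains one of them. The \emph{Banach-Mazur distance} from a planar convex body $K$ to the disk is the least $\lambda$ such that an affine image of $K$ contains a disk of some radius $r$ and lies in a disk of radius $\lambda r$.

We first recall the relevant uncolored and colorful results. None of them is used in the proofs.

\subsection{Helly-type theorems}

Pairwise intersection does not force planar convex sets to share a point. For translates of a single set, however, it does bound the number of piercing points. Chakerian and Sallee \cite{CS69} treated bodies of constant width, and Karasev obtained the general statement.

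\begin{theorem}[\cite{Kar00}]\label{thm:Karasev}
Three points suffice to pierce any finite family of pairwise intersecting translates of a compact convex set in $\R^2$.
\end{theorem}

\subsection{Colorful theorems}

Dol'nikov asked whether Theorem \ref{thm:Karasev} has an analogue in the spirit of the Colorful Helly theorem.

\begin{conjecture}[see \cite{JMS15}]\label{conj:Dolnikov}
If any two sets taken from different families among $\F_1,\F_2,\F_3$ intersect, where these are finite families of translates of a compact convex set $K\subset\R^2$, then $3$ points pierce one of the families.
\end{conjecture}

Jerónimo-Castro, Magazinov and Soberón \cite{JMS15} confirmed this for centrally symmetric sets and for triangles, and showed that two families are enough in the case of disks. Gomez-Navarro and Roldán-Pensado \cite[Theorem 2.1]{GR23} extended the two-family statement to bodies of constant width and to bodies within Banach-Mazur distance $1.1178$ of the disk. For arbitrary $K$, Martínez-Sandoval and Roldán-Pensado \cite{MR23} proved the two-family statement with $4$ piercing points.

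\section{Main results}\label{sec:main}

We give a new proof of the theorem of Gomez-Navarro and Roldán-Pensado, with $9/8=1.125$ in place of $1.1178$.

\begin{theorem}\label{thm:main}
Suppose that the convex body $K\subset\R^2$ has constant width, or that its Banach-Mazur distance to the disk is at most $9/8$. If $\F_1$ and $\F_2$ are finite families of translates of $K$ and each member of $\F_1$ meets each member of $\F_2$, then one of the two families can be pierced by $3$ points.
\end{theorem}

In Section \ref{sec:proof-main} we deduce this from a covering statement in which $K$ does not appear. Fix unit vectors $u_1,u_2,u_3\in\R^2$ with $u_1+u_2+u_3=0$, and give each point $x$ the coordinates $x_i=\langle x,u_i\rangle$. This identifies the plane with the set of real triples of sum zero. For example, $u_1=(1,-\frac12,-\frac12)$, and $|x|^2=\frac23(x_1^2+x_2^2+x_3^2)$. Let
\[
Q=\{z\in\R^2 : |z_i|\le 12 \text{ and } |z_i-z_j|\le 23 \text{ for all } i,j\}.
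\]
This dodecagon is a regular hexagon with its corners slightly cut off. It is invariant under permutations of the coordinates, and $Q=-Q$.

\begin{theorem}\label{thm:cover}
Let $X,Y\subset\R^2$ be non-empty finite sets with $|x_i-y_i|\le 30$ for all $x\in X$, $y\in Y$ and $i\in\{1,2,3\}$. Then three translates of $Q$ cover $X$ or cover $Y$.
\end{theorem}

The proof is in Section \ref{sec:proof-cover}. If both sets have moderate widths, one of them lies in a truncated triangle, and we place the translates at its three corners. If one set is long, the other is thin, and we place the translates in a row.

For comparison, the proof in \cite{GR23} uses a connectedness argument on the circle of directions, together with Theorem \ref{thm:Karasev}, to find a common line transversal. It then arrives at a pentagon whose orientation depends on the families. For constant width, it appeals to a theorem of Chakerian \cite{Cha69} and shows with figures that every rotation of each of three pieces of the pentagon fits in a Reuleaux triangle. Bodies near the disk need a second covering. Here the directions are chosen from $K$ alone, so there are no rotated pieces to check. One covering serves both classes, and neither line transversals nor the theorems of Karasev and Chakerian are needed.

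Several ingredients come from earlier work. The passage from piercing to covering is standard \cite{Kar00,JMS15}. In \cite{JMS15}, the proof for disks distinguishes cases by the largest diameter of a color class, and the proof for triangles compares sums of three widths and encloses a set in two opposite equilateral triangles. We use both ideas. Our first case adapts the classical three-piece partition for Borsuk's problem in the plane \cite{Gal53}. We also use Pál's hexagon \cite{Pal20} and the completeness of bodies of constant width (see \cite{MMO19}), and we include their short proofs.

\section{Proof of Theorem \ref{thm:cover}}\label{sec:proof-cover}

For a non-empty compact set $X\subset\R^2$ write
\[
w_i(X)=\max_{x\in X}x_i-\min_{x\in X}x_i,\qquad
s(X)=-\sum_{i=1}^3\min_{x\in X}x_i,\qquad
t(X)=\sum_{i=1}^3\max_{x\in X}x_i .
\]
Thus $w_i$ is the width in direction $u_i$, while $s$ and $t$ are the heights of two opposite circumscribed equilateral triangles. Passing from $X$ to $-X$ preserves the widths and exchanges $s$ and $t$. We have
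\begin{equation}\label{eq:one}
s+t=w_1+w_2+w_3\qquad\text{and}\qquad w_i\le\min\{s,t\}.
\end{equation}
Indeed, $x_1=-x_2-x_3$ gives $\max x_1\le-\min x_2-\min x_3$, that is, $w_1\le s$. The other inequalities follow by symmetry.

\begin{lemma}\label{lem:fit}
If $w_i(X)\le b_i-a_i$ for each $i$, $s(X)\le-\sum a_i$ and $t(X)\le\sum b_i$, then a translate of $X$ lies in $\{x : a_i\le x_i\le b_i \text{ for all } i\}$.
\end{lemma}

\begin{proof}
The three intervals $[\,a_i-\min_{x\in X}x_i,\ b_i-\max_{x\in X}x_i\,]$ are non-empty. Their left endpoints have sum at most $0$ and their right endpoints have sum at least $0$. Hence we can pick $v_i$ in the $i$-th interval so that $v_1+v_2+v_3=0$. Translate $X$ by $v$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cover}]
The hypothesis says that $\max_{x\in X}x_i-\min_{y\in Y}y_i\le30$ and $\max_{y\in Y}y_i-\min_{x\in X}x_i\le30$ for each $i$. Adding these inequalities, we get
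\begin{equation}\label{eq:two}
w_i(X)+w_i(Y)\le60,\qquad s(X)+t(Y)\le90,\qquad t(X)+s(Y)\le90 .
\end{equation}
Let $D$ be the largest of the six widths $w_i(X)$, $w_i(Y)$. The two cases below are illustrated in Figure \ref{fig:cover}.

\medskip
\noindent\emph{Case 1: $D\le36$.}
By \eqref{eq:two}, one of the sets, say $X$, satisfies $s+t\le90$. As $Q=-Q$, it does not matter whether we cover $X$ or $-X$, so we may assume that $s(X)\le45$. By \eqref{eq:one} we have $s+t\le3s$, hence $t(X)\le\frac23\bigl(s(X)+t(X)\bigr)\le60$. Lemma \ref{lem:fit} now places a translate of $X$ in
\[
A=\{x : -15\le x_i\le21 \text{ for all } i\}.
\]
Take $x\in A$, and say its largest coordinate is $x_1$. Then $0\le x_1\le21$ and $2x_2\le x_1+x_2=-x_3\le15$, and likewise $2x_3\le15$. So all coordinates of
\[
x-9u_1=\bigl(x_1-9,\ x_2+\tfrac92,\ x_3+\tfrac92\bigr)
\]
lie in $[-\frac{21}2,12]$, and this point belongs to $Q$. Therefore the three translates $Q+9u_i$ cover $A$.

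\medskip
\noindent\emph{Case 2: $D>36$.}
We may assume that $D=w_1(Y)$. Write $D=36+2e$, where $0<e\le12$. By \eqref{eq:one}, both $s(Y)$ and $t(Y)$ exceed $36$. From \eqref{eq:two} and the choice of $D$ we obtain
\[
w_1(X)\le24-2e,\qquad w_2(X),\,w_3(X)\le36+2e,\qquad s(X),\,t(X)\le54 .
\]
Lemma \ref{lem:fit} places a translate of $X$ in
\[
B=\{x : |x_1|\le12-e,\ |x_2|\le21+e,\ |x_3|\le21+e\}.
\]
Take $x\in B$. The numbers $x_2$ and $-x_3$ differ by $|x_1|\le12-e$. If one of them exceeds $11$, both lie in $[-1+e,\,21+e]$. If one of them is less than $-11$, both lie in $[-21-e,\,1-e]$. Otherwise both lie in $[-11,11]$. In each case both are within $11$ of the same number $c\in\{0,\pm(10+e)\}$. The point $z=x-(0,c,-c)$ then has $|z_1|\le12$ and $|z_2|,|z_3|\le11$, so $z\in Q$. Therefore the three translates $Q+(0,c,-c)$ cover $B$.
\end{proof}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.09]
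\fill[gray!30] (21,5.196)--(-6,20.785)--(-15,15.588)--(-15,-15.588)--(-6,-20.785)--(21,-5.196)--cycle;
\begin{scope}[shift={(9,0)}]\dodecagon\end{scope}
\begin{scope}[shift={(-4.5,7.794)}]\dodecagon\end{scope}
\begin{scope}[shift={(-4.5,-7.794)}]\dodecagon\end{scope}
\begin{scope}[shift={(62,0)}]
\fill[gray!30] (11,19.053)--(0,25.403)--(-11,19.053)--(-11,-19.053)--(0,-25.403)--(11,-19.053)--cycle;
\dodecagon
\begin{scope}[shift={(0,12.702)}]\dodecagon\end{scope}
\begin{scope}[shift={(0,-12.702)}]\dodecagon\end{scope}
\end{scope}
\end{tikzpicture}
\caption{Three translates of $Q$ covering $A$ (left) and $B$ with $e=1$ (right).}
\label{fig:cover}
\end{figure}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof-main}

It remains to find $Q$ inside $K$.

\begin{lemma}\label{lem:inside}
Every body $K$ as in Theorem \ref{thm:main} has an affine image that contains $Q$ and has diameter at most $30$.
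\end{lemma}

\begin{proof}
The vertices of $Q$ are obtained by permuting the coordinates of $\pm(12,-1,-11)$. Hence every $z\in Q$ satisfies
\[
|z|^2\le\tfrac23(144+1+121)=\tfrac{1596}{9}<\bigl(\tfrac{40}{3}\bigr)^2<178 .
\]
If the Banach-Mazur distance from $K$ to the disk is at most $9/8$, then an affine image of $K$ contains the disk of radius $\frac{40}3$ about the origin and lies in a disk of radius $\frac98\cdot\frac{40}3=15$. This image has the required properties.

Now let $K$ have constant width, scaled to be $30$. Its diameter is then $30$, and $s(K)+t(K)=90$ by \eqref{eq:one}. Rotating $K$ continuously through a half-turn exchanges $s$ and $t$, so in some position $s=t=45$. By Lemma \ref{lem:fit}, $K$ fits in the regular hexagon $\{x: |x_i|\le15 \text{ for all } i\}$, which has circumradius $10\sqrt3$. After a further rotation, we may assume that $K$ lies in the convex hull of the six points $\pm10\sqrt3\,u_i$. For $z\in Q$,
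\[
\bigl|z\pm10\sqrt3\,u_i\bigr|^2=|z|^2\pm20\sqrt3\,z_i+300<178+416+300<30^2 .
\]
By convexity, every point of $K$ is within distance $30$ of $z$. This forces $z\in K$. Otherwise a line would strictly separate $z$ from $K$, and a point of $K$ farthest from that line would be more than $30$ away from $z$, because $K$ has width $30$ in every direction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Affine maps preserve intersections and piercing numbers, and send translates to translates. By Lemma \ref{lem:inside} we may therefore assume that $Q\subset K$ and that $K$ has diameter at most $30$. We may also assume that neither family is empty. Write $\F_1=\{K+x : x\in X\}$ and $\F_2=\{K+y : y\in Y\}$.

For $x\in X$ and $y\in Y$ the sets $K+x$ and $K+y$ meet, so $x-y\in K-K$ and $|x_i-y_i|\le|x-y|\le30$. By Theorem \ref{thm:cover}, one of the two sets, say $X$, is covered by translates $Q+p$, $Q+q$ and $Q+r$. If $x\in Q+p$, then $p-x\in-Q=Q\subset K$, that is, $p\in K+x$. The same holds for $q$ and $r$, so these three points pierce $\F_1$.
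\end{proof}

\section{Conclusions and future work}

The last proof uses only that $K$ contains $Q$ and has width at most $30$ in the directions $u_1,u_2,u_3$. The conclusion of Theorem \ref{thm:main}, and hence Conjecture \ref{conj:Dolnikov}, holds for every convex body that has an affine image with these two properties.

We have not tried to optimize $9/8$. Three disks of radius less than $\frac{\sqrt3}2$ cannot cover the unit circle, so an argument that uses only the inscribed and circumscribed disks cannot go beyond $2/\sqrt3\approx1.1547$. We do not know whether that value can be reached in this way. Conjecture \ref{conj:Dolnikov} for arbitrary convex bodies is not settled here.

\end{document}
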